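\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\trees}[1]{\sem{#1}_\emptyset}
\newcommand{\nm}[1]{\langle #1\rangle}
\newcommand{\CM}{\mathcal C(E)}
\newcommand{\Net}{\mathcal N}
\newcommand{\NN}{\mathbb N}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\post}{\mathrm{post}^*}
\newcommand{\pr}{\mathrm{pr}}

\title{Complete Axiomatisations for\\ Continuous Algebras with Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mulder, Pous and Wagemaker characterise the Horn theory of continuous algebras
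by means of closed languages. They conjecture that commutative Kleene algebra
and regular tree languages admit completeness theorems for a hypothesis
$a\leq w$, with $a$ a letter and $w$ a multiset or a tree. We prove both
conjectures, for all finite sets of hypotheses $g\leq t$ where $g$ is an
arbitrary expression and $t$ is a term or zero. More generally, among all
theories made of associativity, commutativity and unit laws, we determine exactly
those for which such hypotheses admit an effective complete axiomatisation. In
those cases, the naive axioms with one induction rule per associative symbol
suffice, and validity is decidable; it is Ackermann-complete if some symbol is
associative. Allowing a sum of two terms on the right rules out every effective
axiomatisation as soon as there is a binary symbol. As a by-product, universality
of monotone AC-tree automata is decidable.
\end{abstract}

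\section{Introduction}

Kleene algebra (KA) owes much of its usefulness to a completeness theorem:
finitely many quasi-equations prove all identities between regular
languages~\cite{Kozen94}. Applications also require assumptions about the
letters, called \emph{hypotheses}, and completeness may then fail beyond repair.
Already with equations between words as hypotheses, the sentences valid in
star-continuous algebras are not recursively enumerable~\cite{Kozen02}. Much work
has thus gone into finding shapes of hypotheses for which completeness
survives~\cite{KM,DKPP,PRW,CK}.

Mulder, Pous and Wagemaker~\cite{MPW} recently moved this question from monoids
to an arbitrary set $E$ of linear and regular equations, with expressions built
from the operations, finite joins and least fixpoints. Their main theorem
describes the Horn theory of the class $\CM$ of continuous models through a
closure operator $H^*$ on languages:
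\[
  \CM\models H\to e\leq f \iff H^*\sem e_E\subseteq H^*\sem f_E .
\]
Both sides are infinitary. One would like to add a third equivalent condition,
the existence of a finite derivation, so that the sentence holds without any
continuity assumption.

For trees and for commutative monoids, this is known when $H$ is empty, by
theorems of \'Esik~\cite{Esik} and Pilling~\cite{Pilling}. It is proved
in~\cite[Section~7]{MPW} for $g\leq 0$ on trees, and for $g\leq 0$, $g\leq 1$ and
$a\leq a\cdot a$ in commutative KA. It also holds for every $E$ when $e$ and the
right-hand sides of $H$ contain no fixpoint~\cite[Section~5]{MPW}. The case of a
hypothesis $a\leq w$ is left as a conjecture, for both
structures~\cite[Section~8]{MPW}. Since then, Xu et al.~\cite{XZWK} have proved
KA complete for transitive commutation relations between letters. On the negative
side, Kuznetsov~\cite{Kuz} has shown that entailment from star-free hypotheses is
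$\Pi^0_2$-complete in commutative star-continuous KA.

Call a hypothesis \emph{monomial} if its right-hand side is a term or $0$, its
left-hand side being arbitrary. We settle the question for finite sets of
monomial hypotheses, over every theory $E$ made of associativity, commutativity
and unit laws for any number of symbols. An effective, sound and complete
axiomatisation exists if and only if
\begin{enumerate}
\item every associative symbol is commutative, and
\item there are no two distinct symbols of which one is associative and the other
  has a unit.
\end{enumerate}
In that case, a small extension $N^+(E)$ of the naive axiomatisation
of~\cite{MPW} satisfies
\[
  N^+(E)\vdash H\to e\leq f \iff \CM\models H\to e\leq f
  \iff H^*\sem e_E\subseteq H^*\sem f_E ,
\]
and these conditions are decidable. If only the second requirement fails, the
same holds provided no right-hand side is a unit.

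The reductions given in~\cite[Section~7]{MPW} all exhibit an expression for
$H^*\sem f_E$. We cannot do so: over commutative monoids, our closures include
the reachability sets of Petri nets, which need not be semilinear~\cite{HP}.
Instead we approximate the closure from below, in a way that depends on $e$.

\paragraph{Contributions}
We state our main theorem in Section~\ref{sec:framework}. We show how commutative
KA reasons about Petri nets (Section~\ref{sec:nets}), and we analyse closed
languages using one net per associative symbol (Section~\ref{sec:types}). We
deduce completeness and decidability (Section~\ref{sec:complete}), and we prove
the matching impossibility results (Section~\ref{sec:limits}). We finally derive
the two conjectures, and answer the universality question in Problem~101 of the
RTA list~\cite{RTA} (Section~\ref{sec:examples}). Proofs omitted from the main
text are given in the appendices.

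\paragraph{On the origin of the techniques}
Beside the theorems of \'Esik and Pilling, our main external tool is Leroux's
theorem on flattening Petri nets~\cite{Leroux13}. The saturation in
Section~\ref{sec:types} follows the idea by which Mayr and Rusinowitch~\cite{MR}
reduce reachability for ground AC rewriting to Petri nets. That result compares
two terms; our work consists in handling all terms of $\sem e_E$ at once, by a
finite derivation.

\section{Preliminaries}

We write multisets over a finite set $D$ as commutative words, and $\NN^D$ for
the set of all of them. Elements of $D$ are identified with one-letter multisets.
A subset of $\NN^D$ is \emph{semilinear} if it is a finite union of sets
$m_0m_1^*\cdots m_k^*$. These are the Presburger-definable sets~\cite{GS}, and
commutative images of context-free languages are effectively
semilinear~\cite{Parikh}.

A \emph{commutative KA} is a commutative idempotent semiring with an operation
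$^*$ such that $1+aa^*\leq a^*$, and $ab\leq b$ implies $a^*b\leq b$.

\begin{theorem}[\cite{Pilling}, see also~\cite{Conway,Brunet}]\label{thm:pilling}
Regular expressions denoting the same set of multisets are equal in every
commutative KA.
\end{theorem}

Thus a map $\gamma$ from $D$ to a commutative KA extends to a map on semilinear
sets, again written $\gamma$, which preserves finite unions, products and stars.
In particular it is monotone.

A \emph{net} on a finite set $D$ of \emph{places} is a finite set of
\emph{transitions} $l\to r$ with $l,r\in\NN^D$. Firing $l\to r$ turns a multiset
$ml$ into $mr$. A net is \emph{pure} if the two sides of a transition never share
a place; pure nets are vector addition systems. We write $\post(S)$ for the
multisets reachable from $S$. Given a set $W$ of sequences of transitions,
$\pre_W(S)$ is the set of multisets that reach $S$ by firing a sequence in $W$. A
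\emph{scheme} is a set $W=\sigma_1^*\cdots\sigma_k^*$, where the $\sigma_i$ are
sequences of transitions.

\begin{theorem}\label{thm:leroux}
Consider a pure net, a semilinear set $S$ and a multiset $m$.
\begin{enumerate}
\item If all elements of $S$ reach $m$, then $S\subseteq\pre_W(m)$ for some
  scheme $W$ \textup{(\cite[Section~XI]{Leroux13}, see also~\cite{Gut})}.
\item Whether all elements of $S$ reach $m$ is decidable in Ackermannian time
  \textup{(\cite[Section~VIII]{GCL})}.
\end{enumerate}
\end{theorem}

Reachability between two given multisets in a net is
Ackermann-complete~\cite{LS,CO,Leroux21}.

\section{Framework}\label{sec:framework}

\subsection{Continuous models}

We recall the setting of~\cite{MPW}. Let $\Sigma$ be a finite signature and $X$ a
countably infinite set of variables. \emph{Terms} are built from $X$ and
$\Sigma$. \emph{Open expressions} are given by
\[
  e,f ::= x \mid y \mid s(e_1,\dots,e_n)\mid 0\mid e+f\mid \mu y.e ,
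\]
where $x\in X$, $s\in\Sigma$, and $y$ ranges over separate \emph{recursion
variables}. In an \emph{expression}, all recursion variables are bound. A
\emph{context} $C$ is a term with one occurrence of a fresh hole.

Let $E$ be a set of equations between terms that are linear and regular: each
variable of an equation occurs once on each side. A \emph{continuous model} is a
model of $E$ on a complete lattice, whose operations preserve all joins in each
argument. Given a set $H$ of inequations between expressions, the sentence
$H\to e\leq f$ is \emph{valid}, written $\CM\models H\to e\leq f$, if every
valuation in a continuous model that satisfies $H$ satisfies $e\leq f$.

An expression $e$ denotes a regular set $\trees e$ of terms. \emph{Atoms} are
terms modulo $E$, and $\sem e_E$ is the set of atoms of the terms in $\trees e$.
A set $L$ of atoms is \emph{$H$-closed} if $C[\sem{g'}_E]\subseteq L$ implies
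$C[\sem g_E]\subseteq L$, for all $(g\leq g')\in H$ and all contexts $C$. The
least $H$-closed superset of $L$ is $H^*L$.

\begin{theorem}[{\cite[Theorem~4.1]{MPW}}]\label{thm:mpw}
$\CM\models H\to e\leq f$ if and only if $H^*\sem e_E\subseteq H^*\sem f_E$.
\end{theorem}

This theorem restricts both the equations and the models. The first restriction
is easily lifted by the following observation, which we will not need afterwards.
The rest of the paper is about the second one.

\begin{proposition}\label{prop:anyE}
Let $G$ be any set of inequations between expressions, and let $H'$ be $H$
together with all instances of $G$ by finite sums of terms. Then $H\to e\leq f$
holds in the continuous models that satisfy $G$ under all valuations if and only
if ${H'}^*\sem e_E\subseteq {H'}^*\sem f_E$.
\end{proposition}

\subsection{Axiomatisations}

The \emph{naive axiomatisation} $N(E)$ of~\cite{MPW} consists of $E$, the
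semilattice laws for $+$ and $0$, distributivity of each operation over $+$ and
$0$ in each argument, and the fixpoint axioms
\[
  g[\mu y.g/y]\leq \mu y.g, \qquad\qquad g[h/y]\leq h\;\to\;\mu y.g\leq h .
\]
A derivation from $H$ uses substitution instances of the axioms, the members of
$H$ without substitution, reflexivity, transitivity, and monotonicity of $+$ and
of the operations. Derivations from valid axioms yield valid sentences, and
$N(E)$ is valid~\cite[Section~5]{MPW}.

\begin{theorem}[\cite{Esik}, as stated in~{\cite[Section~5]{MPW}}]\label{thm:esik}
If $\trees e\subseteq\trees f$ then $N(\emptyset)\vdash e\leq f$.
\end{theorem}

\begin{definition}
An \emph{ACU theory} is a set $E$ of equations declaring some binary symbols
associative, declaring some commutative, and giving some a constant as two-sided
\emph{unit}. A symbol has at most one unit, and units may be shared. The theory
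is \emph{abelian} if all its associative symbols are commutative. It is
\emph{mixed} if there are symbols $\oplus\neq\otimes$ such that $\oplus$ is
associative and $\otimes$ has a unit.

We obtain $N^+(E)$ by adding to $N(E)$, for each associative symbol $\oplus$, the
axiom
\[
  x\oplus x'\leq x'\;\to\;x^+\oplus x'\leq x',
  \qquad\text{where } x^+=\mu y.\,x+x\oplus y .
\]
\end{definition}

This is the induction axiom of KA. It is valid because $x^+$ is the join of the
positive powers of $x$ in continuous models. Call a hypothesis \emph{erasing} if
its right-hand side is a term equal to a unit modulo $E$. Our main theorem is the
following.

\begin{theorem}\label{thm:main}
Let $E$ be an abelian ACU theory and $H$ a finite set of monomial hypotheses. If
$E$ is mixed, assume that none of them is erasing. For all expressions $e,f$,
\[
  N^+(E)\vdash H\to e\leq f \iff \CM\models H\to e\leq f
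  \iff H^*\sem e_E\subseteq H^*\sem f_E .
\]
Given $\Sigma,E,H,e,f$, these conditions are decidable in Ackermannian time. The
problem is Ackermann-complete for each fixed $E$ with an associative symbol.
\end{theorem}

Until the end of Section~\ref{sec:complete} we fix such $E$ and $H$, and an
assertion $g\leq g'$ about expressions means $N^+(E)\vdash H\to g\leq g'$.

\subsection{Systems and grammars}

A \emph{system} is a finite set of \emph{rules} $\phi(z_1,\dots,z_n)\leq z$,
where $\phi$ is an open expression with $n$ argument places and the \emph{unknowns}
$z,z_i$ need not be distinct. A \emph{solution} assigns expressions to the
unknowns so that all rules become derivable. Eliminating the unknowns one at a
time with the fixpoint axioms~\cite{Bekic} gives a least solution $(\xi_z)_z$.
For the same reason, $(\trees{\xi_z})_z$ is the least solution in sets of terms.

Expressions have no meets. Nevertheless, a finite meet can serve as an induction
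invariant.

\begin{lemma}\label{lem:meets}
Consider a system with least solution $\xi$, and a finite set $U_z$ of
expressions for each unknown $z$. Suppose that for each rule
$\phi(z_1,\dots,z_n)\leq z$ and each $g\in U_z$, there are $g_i\in U_{z_i}$ with
$\phi(g_1,\dots,g_n)\leq g$. Then $\xi_z\leq g$ for all $z$ and $g\in U_z$.
\end{lemma}
\begin{proof}
Read the inequations $\phi(g_1,\dots,g_n)\leq g$ of the assumption as a second
system, whose unknowns are the members of $\bigcup_zU_z$. Its least solution
$\eta$ satisfies $\eta_g\leq g$. By monotonicity, the sets
$\bigcap_{g\in U_z}\trees{\eta_g}$ solve the first system in sets of terms. Hence
$\trees{\xi_z}\subseteq\trees{\eta_g}$ for $g\in U_z$, and $\xi_z\leq\eta_g$ by
Theorem~\ref{thm:esik}.
\end{proof}

A set $K$ of expressions is \emph{stable} if it contains the arguments of each of
its members $g_1+g_2$ and $s(g_1,\dots,g_n)$, and the unfolding $g[\mu y.g/y]$ of
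each of its members $\mu y.g$. Finitely many expressions generate a finite stable
set, their Fischer--Ladner closure~\cite{Kozen83}.

Given a finite stable $K$, let $Y\subseteq K$ consist of the expressions
$s(g_1,\dots,g_n)$, where variables count as nullary symbols; we call $s$ the
\emph{head}. Write $y\lhd g$ if $y\in Y$ is obtained from $g$ by taking summands
and unfoldings zero or more times. The \emph{grammar of $K$} is the system with
unknowns $Y$ and rules
\[
  s(y_1,\dots,y_n)\leq y
  \qquad\text{for } y=s(g_1,\dots,g_n)\text{ and } y_i\lhd g_i .
\]
Let $(L(y))_{y\in Y}$ be its least solution in sets of terms. All terms in $L(y)$
have the head of $y$.

\begin{lemma}\label{lem:grammar}
For all $g\in K$ we have $\trees g=\bigcup_{y\lhd g}L(y)$, and
$g\leq\sum_{y\lhd g}\beta(y)$ for every solution $\beta$ of the grammar.
\end{lemma}

Let $\nu(u)$ be obtained from a term $u$ by rewriting $v\otimes 1$ and
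$1\otimes v$ to $v$ as long as possible, where $1$ is the unit of $\otimes$. Call
$u$ \emph{normal} if $\nu(u)=u$. By inspection of the three kinds of laws, $u$
and $v$ are equal modulo $E$ if and only if $\nu(u)$ and $\nu(v)$ are equal
modulo its associativity and commutativity laws.

\begin{lemma}\label{lem:normal}
Given $e$, one can compute in elementary time an expression $e'$ such that
$e\leq e'$, $\sem{e'}_E=\sem e_E$, and all terms in $\trees{e'}$ are normal.
\end{lemma}

Finally, each associative symbol gives access to Theorem~\ref{thm:pilling}. Let
$A$ be the set of expressions modulo derivable equality.

\begin{lemma}\label{lem:ka}
For each associative $\oplus$, the structure $(A,+,0,\oplus)$ embeds into a
commutative KA $B_\oplus$. For each semilinear set $M\subseteq\NN^D$ of non-empty
multisets, there is an open expression $\phi_M$, with argument places $D$, such
that $\phi_M((\gamma(d))_{d\in D})=\gamma(M)$ in $B_\oplus$ for all
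$\gamma\colon D\to A$.
\end{lemma}

\section{Nets}\label{sec:nets}

We fix in this section a net $\Net$ on a set $K$ of places. It is classical that
firing a scheme preserves semilinearity. We first show that commutative KA can
follow this computation.

\begin{lemma}\label{lem:accel}
Let $\gamma$ map $K$ to a commutative KA, with $\gamma(l)\leq\gamma(r)$ for all
transitions $l\to r$. For every semilinear set $S$ and scheme $W$, the set
$\pre_W(S)$ is semilinear and $\gamma(\pre_W(S))\leq\gamma(S)$.
\end{lemma}
\begin{proof}
It suffices to treat $W=\sigma^*$. There is a least multiset from which $\sigma$
can be fired, so $\sigma$ acts as a single transition. Write it $cl\to cr$, where
$l$ and $r$ share no place; we have $\gamma(cl)\leq\gamma(cr)$. For $k\geq1$, the
sequence $\sigma^k$ acts as the transition $cl^k\to cr^k$. Take a fresh letter
$d$ and let $S'=\{md^k\mid m\in\NN^K,\ k\geq0,\ mcr^k\in S\}$, which is
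semilinear. Then
\[
  \pre_{\sigma^*}(S)=S\cup c\,S'[l/d]
  \qquad\text{and}\qquad c\,S'[r/d]\subseteq S .
\]

Put $\kappa=\gamma(c)$ and write $a\leq_\kappa b$ for $\kappa a\leq\kappa b$.
This preorder is compatible with sums, and with products by commutativity. It is
compatible with stars too: if $\kappa a\leq\kappa b$ then
$a\kappa b^*\leq\kappa bb^*\leq\kappa b^*$, whence
$\kappa a^*\leq a^*\kappa b^*\leq\kappa b^*$. As $\gamma(l)\leq_\kappa\gamma(r)$,
we get $\gamma(c\,S'[l/d])\leq\gamma(c\,S'[r/d])\leq\gamma(S)$.
\end{proof}

Now let $Z$ be a finite alphabet, each letter $z$ of which carries a set
$T_z\subseteq K$. The \emph{choices} for $m=z_1\cdots z_n\in\NN^Z$ are the
multisets $p_1\cdots p_n$ with $p_i\in T_{z_i}$. Let $\theta(m)$ be the set of
places $q$ such that some choice for $m$ reaches the one-letter multiset $q$. Let
$\theta_W(m)$ be the set of those $q$ for which some choice lies in $\pre_W(q)$.

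The function $\theta$ need not be Presburger-definable, so we cannot expect
$\theta_W=\theta$ for a scheme $W$. The following weaker property will suffice.

\begin{proposition}\label{prop:flat}
Let $\Lambda\subseteq\NN^Z$ be semilinear.
\begin{enumerate}
\item There is a scheme $W$ such that for all $m\in\Lambda$, there is
  $m'\in\Lambda$ with $\theta(m')\subseteq\theta_W(m)$.
\item Given $T\subseteq K$, one can decide in Ackermannian time whether
  $\theta(m)\subseteq T$ for some $m\in\Lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
For $P\subseteq K$, we define a pure net $\Net_P$. Its places are those in $Z$
and $K$, one place for each transition of $\Net$, and a place $\bullet$. Its
transitions are
\[
  z\to p\ \ (p\in T_z),\qquad
  l\to t\text{ and }t\to r\ \ (t=(l\to r)\in\Net),\qquad
  q\to\bullet\ \ (q\in P).
\]
If $\theta(m)$ meets $P$, then $m$ reaches $\bullet$ in $\Net_P$. Conversely,
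suppose that a sequence $\sigma$ leads from $m\in\NN^Z$ to $\bullet$. Move all
firings $z\to p$ to the beginning, move each firing $t\to r$ just after the
matching firing $l\to t$, and move the unique firing $q\to\bullet$ to the end.
The result can still be fired, since tokens on $K$ are only produced earlier or
consumed later. So some choice for $m$ reaches $q\in P$ in $\Net$ by firing
$h(\sigma)$, where the morphism $h$ sends $l\to t$ to $t$ and erases the other
transitions.

Call $P$ a \emph{transversal} if it meets $\theta(m)$ for all $m\in\Lambda$. By
the above, this means that all elements of $\Lambda$ reach $\bullet$ in $\Net_P$.
The second item asks whether $K\setminus T$ fails to be a transversal, so it
follows from Theorem~\ref{thm:leroux}(2).

For each transversal $P$, Theorem~\ref{thm:leroux}(1) gives a scheme $W_P$ of
$\Net_P$ with $\Lambda\subseteq\pre_{W_P}(\bullet)$. Let $W$ be the concatenation
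of the finitely many schemes $h(W_P)$; it contains each of them. For
$m\in\Lambda$, the set $\theta_W(m)$ meets every transversal. Its complement is
therefore not a transversal, and is disjoint from some $\theta(m')$ with
$m'\in\Lambda$.
\end{proof}

\section{Types}\label{sec:types}

We fix $e$ and $f$ in this section and the next one. By Lemma~\ref{lem:normal},
we may assume that all terms in $\trees e$ are normal. We may also assume that
the non-zero right-hand sides of $H$ are normal. Let $X_0$ be the set of
variables of $H$, $e$ and $f$. The expression
\[
  \top=\mu y.\sum_{x\in X_0}x+\sum_{s\in\Sigma}s(y,\dots,y)
\]
denotes all terms over $X_0$. Let $K$ be the stable set generated by $e$, $f$,
$0$, $\top$ and both sides of the hypotheses. It contains $X_0$ and all
constants.

\subsection{Saturation}

We use the elements of $K$ as \emph{names}, ranged over by $p,q$. A
\emph{$K$-term} is a term with names as variables. We write $\nm g$ when the
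expression $g$ is used as a name, and we identify $\nm x$ with $x$ for
$x\in X_0$. A \emph{flat pair} has the form $(p,q)$, $(s(\vec p),q)$ or
$(q,s(\vec p))$, with $s\in\Sigma$.

Let $\preceq$ be the least set of flat pairs with the following properties, where
all names range over~$K$.
\begin{enumerate}
\item[(R1)] $p\preceq p$, $\ \nm0\preceq p$, $\ s(\dots,\nm0,\dots)\preceq\nm0$,
  $\ \nm{g_i}\preceq\nm{g_1+g_2}$, $\ \nm{g[\mu y.g/y]}\preceq\nm{\mu y.g}$, and
  $\nm g\preceq\nm t$ for $(g\leq t)\in H$.
\item[(R2)] $s(\nm{g_1},\dots,\nm{g_n})$ and $\nm{s(g_1,\dots,g_n)}$ are related
  in both directions. If $1$ is the unit of $\otimes$, then so are
  $p\otimes\nm1$ and $p$, as well as $\nm1\otimes p$ and $p$.
\item[(R3)] $l\preceq p\preceq q$ implies $l\preceq q$, and
  $q\preceq s(\vec p)\preceq q'$ implies $q\preceq q'$.
\item[(R4)] If $s(\vec p)\preceq q$ and $p_i'\preceq p_i$ for all $i$, then
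  $s(\vec p\,')\preceq q$. If $\otimes$ is commutative and
  $p\otimes p'\preceq q$, then $p'\otimes p\preceq q$.
\item[(R5)] If $\oplus$ is associative and $p$ reaches $q$ in $\Net_\oplus$, then
  $p\preceq q$.
\end{enumerate}
Here $\Net_\oplus$ is the net on $K$ with transitions $p\to q$, $\ pp'\to q$ and
$q\to pp'$ whenever, respectively, $p\preceq q$, $\ p\oplus p'\preceq q$ and
$q\preceq p\oplus p'$.

Reading names as the expressions they stand for, \emph{every pair in $\preceq$ is
derivable}. Indeed each clause preserves this property; for (R5) we use that
$\oplus$ is associative and commutative.

\subsection{Types and closed languages}

For $s$ a non-associative symbol, or a name seen as a nullary symbol, and for
$T_i\subseteq K$, put
\[
  s(T_1,\dots,T_n)=\{q\mid s(p_1,\dots,p_n)\preceq q\text{ for some }p_i\in T_i\}.
\]

\begin{definition}
The \emph{type} $\tau(u)\subseteq K$ of a $K$-term $u$ and, for each associative
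$\oplus$, the set $\pi_\oplus(u)$ of non-empty multisets over $K$ are defined
recursively:
\begin{align*}
  \tau(s(u_1,\dots,u_n))&=s(\tau(u_1),\dots,\tau(u_n))
    &&\text{if $s$ is not associative,}\\
  \tau(u\oplus v)&=K\cap\pi_\oplus(u\oplus v),\\
  \pi_\oplus(u\oplus v)&=\post(\pi_\oplus(u)\,\pi_\oplus(v)),\\
  \pi_\oplus(u)&=\post(\tau(u))&&\text{if the head of $u$ is not $\oplus$,}
\end{align*}
where $\post$ refers to $\Net_\oplus$. We write $u\sqsubseteq v$ if
$\tau(u)\supseteq\tau(v)$ and $\pi_\oplus(u)\supseteq\pi_\oplus(v)$ for all
associative $\oplus$.
\end{definition}

Types are upward closed for $\preceq$, by (R3) and the definition of the nets.
With (R5), this gives $\tau(u)=K\cap\pi_\oplus(u)$ for all $u$ and all
associative $\oplus$. As moreover $\pi_\oplus(u)$ is closed under firing, a
single inclusion determines $\sqsubseteq$:
\begin{equation}\tag{$\star$}\label{eq:star}
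  u\sqsubseteq v\iff
  \begin{cases}
    \pi_\oplus(u)\supseteq\pi_\oplus(v)&\text{if $v$ has an associative head $\oplus$,}\\
    \tau(u)\supseteq\tau(v)&\text{otherwise.}
  \end{cases}
\end{equation}
In particular, $u\sqsubseteq q$ if and only if $q\in\tau(u)$.

\begin{lemma}\label{lem:order}
\begin{enumerate}
\item The preorder $\sqsubseteq$ is compatible with all operations, and contains
  $\preceq$.
\item It contains all instances of the associativity and commutativity laws of
  $E$, in both directions.
\item We have $\nu(u)\sqsubseteq u$. If $E$ is not mixed, we also have
  $u\sqsubseteq\nu(u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use \eqref{eq:star} throughout, and the identity
$\post(\post(S)\,S')=\post(SS')$.

(1) Compatibility holds because the defining clauses are monotone. If
$l\preceq q$ then $q\in\tau(l)$, since $p\in\tau(p)$ for all names $p$. Suppose
$q\preceq s(\vec p)$. If $s$ is not associative, each $q'\in\tau(s(\vec p))$
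satisfies $s(\vec p)\preceq q'$ by (R4), so $q'\in\tau(q)$ by (R3). If $s$ is an
associative symbol $\oplus$, then
$\pi_\oplus(p_1\oplus p_2)=\post(p_1p_2)\subseteq\post(q)=\pi_\oplus(q)$.

(2) For associative $\oplus$, the map $\pi_\oplus$ sends both bracketings of
$u\oplus v\oplus w$ to $\post(\pi_\oplus(u)\pi_\oplus(v)\pi_\oplus(w))$, and its
definition is symmetric. For the other commutative symbols, use (R4).

(3) Let $1$ be the unit of $\otimes$. By (1) and (R2), $1$ and $\nm1$ are
equivalent for $\sqsubseteq$. It thus suffices to compare a $K$-term $v$ with
$v\otimes\nm1$; the case of $\nm1\otimes v$ is symmetric. If $\otimes$ is not
associative, (1) and (R2) give
\[
  \tau(v\otimes\nm1)=\bigcup_{p\in\tau(v)}\tau(p\otimes\nm1)
  =\bigcup_{p\in\tau(v)}\tau(p)=\tau(v).
\]
If $\otimes$ is associative, then $m\nm1$ and $m$ reach each other in
$\Net_\otimes$ for all non-empty $m$. Hence
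$\pi_\otimes(v\otimes\nm1)=\pi_\otimes(v)$, and again the types agree. By
\eqref{eq:star} we get $v\sqsubseteq v\otimes\nm1$ in both cases. We also get the
converse unless the head of $v$ is an associative symbol other than $\otimes$,
which requires $E$ to be mixed.
\end{proof}

\begin{lemma}\label{lem:names}
If $g\in K$ and $u\in\trees g$, then $u\sqsubseteq\nm g$. If $t\in K$ is a term,
then $\nm t\sqsubseteq t$.
\end{lemma}
\begin{proof}
We prove the first claim by induction on $u=s(u_1,\dots,u_n)$. By
Lemma~\ref{lem:grammar} there is $y=s(g_1,\dots,g_n)\lhd g$ with
$u_i\in\trees{g_i}$. Then
$u\sqsubseteq s(\nm{g_1},\dots,\nm{g_n})\sqsubseteq\nm y\sqsubseteq\nm g$, by
Lemma~\ref{lem:order}(1), (R2) and (R1). The second claim follows from (R2) by
induction on $t$.
\end{proof}

In particular, the type of a term over $X_0$ contains $\top$, and is never empty.

\begin{proposition}\label{prop:closed}
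If $u$ is a normal term over $X_0$ whose atom lies in $H^*\sem f_E$, then
$f\in\tau(u)$.
\end{proposition}
\begin{proof}
Let $F$ be the set of atoms of terms $u$ such that either $u$ has a variable
outside $X_0$, or $\nu(u)\sqsubseteq\nm f$. By Lemma~\ref{lem:order}(2), this
condition depends only on the atom of $u$. For $u\in\trees f$ we have
$\nu(u)\sqsubseteq u\sqsubseteq\nm f$, so $\sem f_E\subseteq F$. It remains to
show that $F$ is $H$-closed.

Let $(g\leq t)\in H$, let $C$ be a context with $C[\sem t_E]\subseteq F$, and let
$v\in\trees g$. We may assume that $C$ is normal and has all its variables in
$X_0$. The two previous lemmas give
\[
  \nu(C[v])\sqsubseteq C[v]\sqsubseteq C[\nm g]\sqsubseteq C[\nm t].
\]
If $t=0$, then $C[\nm0]\sqsubseteq\nm0\sqsubseteq\nm f$. Here the first step is
by induction on $C$: bound the arguments not containing the hole by $\nm\top$,
and use (R1). If $t$ is a term, then
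$C[\nm t]\sqsubseteq C[t]\sqsubseteq\nu(C[t])\sqsubseteq\nm f$. The middle step
is Lemma~\ref{lem:order}(3) when $E$ is not mixed. When $E$ is mixed, $t$ is
normal and is not a unit, so $C[t]$ is already normal.
\end{proof}

\section{Completeness and decidability}\label{sec:complete}

We now refine the grammar of $K$ by types. Let $Z$ be a set of pairs $(y,T)$ with
$y\in Y$ and $T\subseteq K$. We regard $Z$ as an alphabet as in
Section~\ref{sec:nets}, with $T_{(y,T)}=T$. For associative $\oplus$, let
$(\Lambda^\oplus_y(Z))_{y\in Y}$ be the least family of subsets of $\NN^Z$ such
that
\begin{itemize}
\item if the head of $y$ is not $\oplus$, then $\Lambda^\oplus_y(Z)$ contains the
  letters $(y,T)\in Z$;
\item $\Lambda^\oplus_{y_1}(Z)\,\Lambda^\oplus_{y_2}(Z)\subseteq\Lambda^\oplus_y(Z)$
  for each rule $y_1\oplus y_2\leq y$ of the grammar.
\end{itemize}
These sets consist of non-empty multisets, and they are semilinear by Parikh's
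theorem. They record how the terms of $L(y)$ split into \emph{factors}, their
maximal subterms not headed by $\oplus$. If $u$ has factors $u_1,\dots,u_n$ and
$T_{z_i}=\tau(u_i)$ for all $i$, the definition of types gives
\begin{equation}\tag{$\dagger$}\label{eq:dagger}
  \tau(u)=\theta(z_1\cdots z_n),
\end{equation}
where $\theta$ refers to the net $\Net_\oplus$.

\begin{proposition}\label{prop:derive}
If $f\in\tau(u)$ for all $u\in\trees e$, then $e\leq f$.
\end{proposition}
\begin{proof}
Take $Z=\{(y,\tau(u))\mid y\in Y,\ u\in L(y)\}$, and write $\Lambda^\oplus_y$ for
$\Lambda^\oplus_y(Z)$. We build a system with unknowns $Z$, and place its least
solution between $e$ and $f$.

\emph{Semilinear covers.}
Let $D$ be the finite set of pairs $(z,c)$ with $z\in Z$ and $c\colon K\to T_z$.
Put $\pr(z,c)=z$ and $\pr_q(z,c)=c(q)$ for $q\in K$, and extend these maps to
multisets. Let $y$ have an associative head $\oplus$, and let $W$ be the scheme
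given by Proposition~\ref{prop:flat} for $\Net_\oplus$ and $\Lambda^\oplus_y$.
For $(y,T)\in Z$, put
\[
  M_{y,T}=\{m\in\NN^D\mid \pr(m)\in\Lambda^\oplus_y
  \text{ and }\pr_q(m)\in\pre_W(q)\text{ for all }q\in T\}.
\]
This set is semilinear by Lemma~\ref{lem:accel}. We claim that
\begin{equation}\tag{$\ddagger$}\label{eq:cover}
  \Lambda^\oplus_y=\bigcup_{T\,:\,(y,T)\in Z}\pr(M_{y,T}).
\end{equation}
Let $m=z_1\cdots z_n\in\Lambda^\oplus_y$, and pick $m'\in\Lambda^\oplus_y$ such
that $T=\theta(m')$ is contained in $\theta_W(m)$. In a derivation of $m'$,
replace each letter $(y',T')$ by a term of $L(y')$ of type $T'$. This gives a
term of $L(y)$, whose type is $T$ by \eqref{eq:dagger}. Hence $(y,T)\in Z$. For
each $q\in T$, pick a choice $c_1(q)\cdots c_n(q)$ for $m$ in $\pre_W(q)$, with
$c_i(q)\in T_{z_i}$. For $q\notin T$, pick $c_i(q)$ arbitrarily in the non-empty
set $T_{z_i}$. Then $(z_1,c_1)\cdots(z_n,c_n)$ belongs to $M_{y,T}$ and projects
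to $m$. This proves \eqref{eq:cover}, the other inclusion being immediate.

\emph{The system.}
Let $\xi$ be the least solution of the following rules.
\begin{enumerate}
\item[(a)] For each rule $s(y_1,\dots,y_n)\leq y$ of the grammar with $s$ not
  associative, and all $z_i=(y_i,T_i)\in Z$, the rule
  $s(z_1,\dots,z_n)\leq(y,s(T_1,\dots,T_n))$. Its right-hand side belongs to $Z$
  by the definition of types.
\item[(b)] For each $(y,T)\in Z$ such that $y$ has an associative head $\oplus$,
  the rule $\phi_{M_{y,T}}((\pr(d))_{d\in D})\leq(y,T)$, with $\phi_{M_{y,T}}$
  given by Lemma~\ref{lem:ka} for $\oplus$.
\end{enumerate}

\emph{Upper bound.}
We show that $\xi_{(y,T)}\leq q$ for all $q\in T$, using Lemma~\ref{lem:meets}
with $U_z=T_z$. For a rule (a) and $q\in s(T_1,\dots,T_n)$, there are
$p_i\in T_i$ with $s(\vec p)\preceq q$, and this pair is derivable. For a rule
(b) and $q\in T$, we put $\pr_q(d)\in T_{\pr(d)}$ in the argument place $d$. Let
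$\alpha\colon K\to B_\oplus$ send each name to its expression. It satisfies the
transitions of $\Net_\oplus$, so Lemmas~\ref{lem:ka} and~\ref{lem:accel} give
\[
  \phi_{M_{y,T}}((\pr_q(d))_{d\in D})=\alpha(\pr_q(M_{y,T}))
  \leq\alpha(\pre_W(q))\leq q .
\]

\emph{Lower bound.}
Put $\xi_y=\sum_{T\,:\,(y,T)\in Z}\xi_{(y,T)}$. If $y$ has an associative head
$\oplus$, let $\beta(y)=\xi(\Lambda^\oplus_y)$, computed in $B_\oplus$; this is
an element of $A$ by Lemma~\ref{lem:ka}. Otherwise let $\beta(y)=\xi_y$. The
rules (b) say that $\xi(\pr(M_{y,T}))\leq\xi_{(y,T)}$. So by \eqref{eq:cover}, we
have $\beta(y)\leq\xi_y$ for all $y$.

We check that $\beta$ solves the grammar. For a rule $s(y_1,\dots,y_n)\leq y$
with $s$ not associative, distributivity and the rules (a) give
\[
  s(\beta(y_1),\dots,\beta(y_n))\leq s(\xi_{y_1},\dots,\xi_{y_n})
  \leq\xi_y=\beta(y).
\]
For a rule $y_1\oplus y_2\leq y$ with $\oplus$ associative, note that
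$\xi(\Lambda^\oplus_{y_i})$ equals $\beta(y_i)$ if $y_i$ has head $\oplus$, and
$\xi_{y_i}$ otherwise. Hence
\[
  \beta(y_1)\oplus\beta(y_2)\leq\xi(\Lambda^\oplus_{y_1}\Lambda^\oplus_{y_2})
  \leq\xi(\Lambda^\oplus_y)=\beta(y).
\]

Lemma~\ref{lem:grammar} now gives
$e\leq\sum_{y\lhd e}\beta(y)\leq\sum_{y\lhd e}\xi_y$. If $y\lhd e$ and
$(y,T)\in Z$, then $T$ is the type of a term in $\trees e$. So $f\in T$, and
$\xi_{(y,T)}\leq f$ by the upper bound. Thus $e\leq f$.
\end{proof}

All ingredients of the main theorem are now in place.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Derivable sentences are valid, and validity is equivalent to
$H^*\sem e_E\subseteq H^*\sem f_E$ by Theorem~\ref{thm:mpw}. This inclusion
implies $f\in\tau(u)$ for all $u\in\trees e$ by Proposition~\ref{prop:closed},
since these terms are normal. That in turn implies derivability, by
Proposition~\ref{prop:derive}. So the four conditions are equivalent.

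To decide them, first compute $\preceq$ by iterating (R1)--(R5), using
reachability tests for (R5). Let $Z^\uparrow$ be the set of pairs $(y,T)$ such
that $\tau(u)\subseteq T\subseteq K$ for some $u\in L(y)$. The sentence is valid
if and only if $(y,K\setminus\{f\})\notin Z^\uparrow$ for all $y\lhd e$. We claim
that $Z^\uparrow$ is the least set $Z$ containing $(y,T)$ whenever
\begin{itemize}
\item the grammar has a rule $s(y_1,\dots,y_n)\leq y$ with $s$ not associative,
  and $s(T_1,\dots,T_n)\subseteq T$ for some $(y_i,T_i)\in Z$; or
\item $y$ has an associative head $\oplus$, and $\theta(m)\subseteq T$ for some
  $m\in\Lambda^\oplus_y(Z)$.
\end{itemize}
Indeed, $Z^\uparrow$ is closed under both clauses, by \eqref{eq:dagger} and
because $s(T_1,\dots,T_n)$ and $\theta(m)$ are monotone in the sets $T_i$ and
$T_z$. Conversely, a set closed under both clauses contains $(y,T)$ for all
$u\in L(y)$ and $T\supseteq\tau(u)$, by induction on $u$ and \eqref{eq:dagger}.
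We can thus compute $Z^\uparrow$ by iteration, testing the second clause with
Proposition~\ref{prop:flat}(2). The number and the sizes of all tests are
elementary in the input, so the total time is Ackermannian.

For hardness, let $\oplus$ be associative, and read multisets as
$\oplus$-products. Given a net and a fresh variable $c$, take the hypotheses
$cl\leq cr$ for its transitions $l\to r$. They are monomial and not erasing. By
Theorem~\ref{thm:mpw}, they entail $cm\leq cm'$ if and only if $m$ reaches $m'$.
\end{proof}

\section{Incompleteness}\label{sec:limits}

An axiomatisation is \emph{effective} if it is a recursively enumerable set of
Horn sentences with finitely many premises each. Its consequences from finite
sets of hypotheses are then recursively enumerable. The next theorem therefore
shows that the restrictions on $E$ and on the shape of the hypotheses in
Theorem~\ref{thm:main} cannot be removed by choosing better axioms.

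\begin{theorem}\label{thm:limits}
Let $E$ be an ACU theory. In each of the following cases, the set of valid
sentences $H\to e\leq f$ is not recursively enumerable.
\begin{enumerate}
\item $E$ is not abelian, and $H$ is empty.
\item $E$ is abelian and mixed, as witnessed by $\oplus$ and $\otimes$, and
  $H=\{c\leq1\}$, where $c$ is a variable and $1$ is the unit of $\otimes$.
\item $E$ is abelian, $\Sigma$ has a binary symbol, and $H$ ranges over finite
  sets of hypotheses $t\leq t'+t''$, where $t,t',t''$ are terms without units.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The atoms built from variables and an associative, non-commutative symbol are
the non-empty words. By solving systems, we get expressions for all context-free
languages of such words. Validity is then inclusion of context-free languages,
which is undecidable~\cite{BPS} and has a recursively enumerable complement.

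(2) We detect invalid computations of a counter machine, in the manner of
Ibarra~\cite{Ibarra}. Take a two-counter machine, with transitions labelled in
$\Gamma=\{i_1,d_1,z_1,i_2,d_2,z_2\}$ for increments, decrements and zero tests.
Let $P\subseteq\Gamma^*$ be the regular set of labels of paths from its initial
state to its halting state. Call a word $va$ a \emph{fault} if, for some $k$,
either $a=z_k$ and $|v|_{i_k}>|v|_{d_k}$, or $a=d_k$ and $|v|_{i_k}=|v|_{d_k}$.
The machine fails to halt from empty counters if and only if every word in $P$
has a fault as a prefix.

Regard the letters of $\Gamma$ as variables, take a further variable $b$, and put
\[
  t(\varepsilon)=b,\qquad t(wa)=(t(w)\otimes c)\oplus a .
\]
Let $e$ denote the regular set of terms $\{t(w)\mid w\in P\}$. Read multisets as
$\oplus$-products. For $a\in\Gamma$, let $g_a$ denote the semilinear set of
multisets $bv$ such that $va$ is a fault, and let
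\[
  f=\mu y.\sum_{a\in\Gamma}((g_a+y)\otimes c)\oplus a .
\]

For non-empty multisets $m_i$ over $\Gamma\cup\{b\}$, write $(m_0;\dots;m_r)$ for
the atom
\[
  (\cdots((m_0\otimes c)\oplus m_1)\cdots\otimes c)\oplus m_r .
\]
This term is normal and its layers of $\oplus$ and $\otimes$ alternate, so the
atom determines the sequence $m_0,\dots,m_r$. The language $\sem f_E$ consists of
the atoms $(bv;a_1;\dots;a_r)$, with $r\geq1$ and $a_j\in\Gamma$, such that
$va_1$ is a fault.

An atom lies in $H^*\sem f_E$ if and only if replacing some of its occurrences of
$c$ by $1$ puts it in $\sem f_E$. From $t(w)$, such replacements produce exactly
the atoms $(bw_0;w_1;\dots;w_r)$, for the factorisations $w=w_0w_1\cdots w_r$
with $w_1,\dots,w_r$ non-empty. So $t(w)$ lies in $H^*\sem f_E$ if and only if
$w$ has a fault as a prefix. By Theorem~\ref{thm:mpw}, the sentence is valid if
and only if the machine does not halt.

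Item (3) is proved in Appendix~\ref{app:limits}.
\end{proof}

Theorem~\ref{thm:main} and the first two items give the announced classification.

\begin{corollary}
For an ACU theory $E$, the following are equivalent:
\begin{enumerate}
\item some effective axiomatisation is sound, and complete for all finite sets of
  monomial hypotheses;
\item $N^+(E)$ is complete for all such sets;
\item validity under such sets is decidable;
\item $E$ is abelian and not mixed.
\end{enumerate}
\end{corollary}

\section{Examples}\label{sec:examples}

\subsection{Regular tree languages}

The empty theory is abelian and not mixed, and $N^+(\emptyset)=N(\emptyset)$. The
conjecture of~\cite{MPW} for trees is thus a special case of the following.

\begin{corollary}
On trees, the naive axiomatisation is complete for every finite set of hypotheses
$g\leq t$, where $g$ is an expression and $t$ is a tree or $0$.
\end{corollary}

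\subsection{Commutative Kleene algebra: multisets}

The theory of commutative monoids is also abelian and not mixed. Here the
conjecture concerns regular expressions, so we have to remove general fixpoints
from our derivations.

\begin{corollary}
Commutative KA is complete for every finite set of hypotheses $g\leq w$, where
$g$ is a regular expression and $w$ is a possibly empty multiset, or $0$.
Derivability from such hypotheses is Ackermann-complete.
\end{corollary}
\begin{proof}
By a theorem of Hopkins and Kozen~\cite{HK}, for each regular expression $g$ and
variable $y$, some regular expression in the other variables evaluates to the
least solution of $g\leq y$ in every commutative KA. By induction, all open
expressions can therefore be interpreted in any commutative KA, with $\mu$ as
least pre-fixpoint. This interpretation sends $\mu y.1+g\cdot y$ to $g^*$, and
satisfies the axioms and deduction rules of $N^+(E)$. By Theorem~\ref{thm:main},
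a valid sentence of the stated form thus holds in every commutative KA. It is
then derivable from their axioms, by completeness of quasi-equational logic. The
hardness proof in Theorem~\ref{thm:main} uses only terms, so it applies here too.
\end{proof}

\subsection{AC-tree automata}

A \emph{monotone AC-tree automaton} works modulo associativity and commutativity
of some binary symbols. It has rules $s(\vec p)\to q$, $\ p\to q$ and
$s(\vec p)\to s(\vec q)$ over a finite set of states, and it accepts the ground
terms that rewrite to a final state. Ohsaki asked whether inclusion and
universality are decidable for these automata~\cite{RTA}. Inclusion is
not~\cite{OTTR}; we know of no earlier answer for universality.

\begin{corollary}
It is decidable whether a monotone AC-tree automaton accepts all terms of a given
regular tree language. In particular, universality is decidable.
\end{corollary}
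\begin{proof}
The theory is abelian and has no units. Regard the states as variables and each
rule $l\to r$ as a hypothesis $l\leq r$. Let $f$ be the sum of the final states.
The accepted terms are the ground terms whose atoms lie in $H^*\sem f_E$. Apply
Theorem~\ref{thm:main} to an expression $e$ for the given language.
\end{proof}

\section{Conclusion}

For all theories made of associativity, commutativity and unit laws, we have
determined when the closed language semantics of monomial hypotheses is captured
by finite derivations. The positive cases include the two conjectures
of~\cite{MPW}, and many instances in which closures cannot be expressed.

Two directions remain outside our results. For a non-commutative associative
symbol, Theorem~\ref{thm:limits}(1) uses context-free fixpoints. It leaves room
for completeness in smaller fragments with narrower hypotheses, as in bi-KA, or
in KA with additional symbols as proposed in~\cite{MPW}. We have also not
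classified linear and regular equations beyond ACU theories.

\appendix

\section{Proofs for Section~\ref{sec:framework} (Framework)}

\begin{proof}[Proof of Proposition~\ref{prop:anyE}]
A model satisfying $G$ under all valuations satisfies all instances of $G$, so
the inclusion implies the sentence by Theorem~\ref{thm:mpw}. Conversely, the
$H'$-closed languages form a continuous model, with a valuation $\eta$ that
satisfies $H'$ and interprets each $g$ as
${H'}^*\sem g_E$~\cite[Section~4]{MPW}. It suffices to show that every valuation
$\sigma$ in this model satisfies each $(g\leq g')\in G$.

A closed language is the directed join of the values, under $\eta$, of the finite
sums of its terms. So on the variables of $g$ and $g'$, the valuation $\sigma$ is
a directed join of valuations taking such values. These satisfy $g\leq g'$,
because $\eta$ satisfies $H'$. The value of an expression is the join of the
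values of its terms~\cite[Section~3.2]{MPW}, hence it preserves directed joins of
valuations. So $\sigma$ satisfies $g\leq g'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:grammar}]
Put $\bar\beta(g)=\sum_{y\lhd g}\beta(y)$. By definition and distributivity,
whenever the argument on the right is in $K$ we have
\begin{gather*}
  s(\bar\beta(g_1),\dots,\bar\beta(g_n))\leq\bar\beta(s(g_1,\dots,g_n)),\\
  \bar\beta(g_i)\leq\bar\beta(g_1+g_2),\qquad
  \bar\beta(g[\mu r.g/r])\leq\bar\beta(\mu r.g).
\end{gather*}
Let $g$ be an open expression, and let $\rho$ map its free recursion variables to
$K$, with $g\rho\in K$. We show $g(\bar\beta\circ\rho)\leq\bar\beta(g\rho)$ by
induction on $g$. Recursion variables and $0$ are immediate. Variables,
operations and sums follow from the first two inequations. For $g=\mu r.g'$, let
$\rho'$ extend $\rho$ by $r\mapsto g\rho$. Then $g'\rho'$ is the unfolding of
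$g\rho$, so it belongs to $K$, and
\[
  g'(\bar\beta\circ\rho')\leq\bar\beta(g'\rho')\leq\bar\beta(g\rho).
\]
Since $\bar\beta\circ\rho'$ sends $r$ to $\bar\beta(g\rho)$, the second fixpoint
axiom concludes this case. Taking $\rho$ empty gives $g\leq\bar\beta(g)$.

The same induction in sets of terms, with $L$ in place of $\beta$, gives
$\trees g\subseteq\bigcup_{y\lhd g}L(y)$. Conversely, $y\lhd g$ implies
$\trees y\subseteq\trees g$. So the sets $\trees y$ solve the grammar, and
$L(y)\subseteq\trees y\subseteq\trees g$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:normal}]
Consider the grammar of the stable set generated by $e$, and let $U_y$ be the set
of units in $\nu(L(y))$. For each rule $s(y_1,\dots,y_n)\leq y$ and all
$w_i\in\{y_i\}\uplus U_{y_i}$, let $w=\nu(s(w_1,\dots,w_n))$, treating the
unknowns as variables. If $w$ is a unit, then so are all $w_i$, and $w\in U_y$.
The sets $U_y$ are the least ones closed under this implication, so they can be
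computed by iteration. If $w$ is not a unit, we put the rule $w\leq y$ in a new
system.

Let $\xi$ be the least solution of the new system. By distributivity and the unit
laws, $\beta(y)=\xi_y+\sum U_y$ solves the grammar. So
$e'=\sum_{y\lhd e}\beta(y)$ satisfies $e\leq e'$ by Lemma~\ref{lem:grammar}. This
derivation does not use $H$, whence $\sem e_E\subseteq\sem{e'}_E$. Moreover, the
sets $\nu(L(y))\setminus U_y$ solve the new system in sets of terms. Hence
$\trees{e'}\subseteq\nu(\trees e)$, which gives the remaining claims.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ka}]
Write $\oplus$ as juxtaposition. We adjoin a new unit: let
$B_\oplus=\{0,1\}\times A$, with componentwise joins, and
\[
  (i,a)(j,b)=(ij,\ ib+ja+ab),\qquad (i,a)^*=(1,a^+),
\]
where $ib$ is $b$ if $i=1$ and $0$ otherwise. This is a commutative idempotent
semiring with unit $(1,0)$, and $a\mapsto(0,a)$ is an embedding. The first star
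axiom follows from $a+aa^+\leq a^+$. For the second one, suppose
$(i,a)(j,b)\leq(j,b)$, so that $ja+ab\leq b$. The new axiom gives $a^+b\leq b$,
and if $j=1$ the second fixpoint axiom gives $a^+\leq b$. Hence
$(1,a^+)(j,b)=(j,\ b+ja^++a^+b)\leq(j,b)$.

Write $M$ as a finite union of sets $m_0m_1^*\cdots m_k^*$ with all $m_i$
non-empty. Since $(0,a)^*=(1,0)+(0,a^+)$, we can take for $\phi_M$ the sum of the
corresponding open expressions
$\sum_{J\subseteq\{1,\dots,k\}}m_0\prod_{j\in J}m_j^+$.
\end{proof}

\section{Proofs for Section~\ref{sec:limits} (Incompleteness)}\label{app:limits}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(3)]
A hypothesis $t\leq t'$ abbreviates $t\leq t'+t'$. Consider the following game on
atoms. Prover writes the current atom as $C[t]$ for a hypothesis $t\leq t'+t''$,
and Refuter moves to $C[t']$ or to $C[t'']$. By the definition of the closure, an
atom lies in $H^*\sem f_E$ if and only if Prover can force a visit to $\sem f_E$
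from it.

\emph{Suppose that some symbol is associative.} It is then commutative, and we
use the encoding of zero tests by Lincoln et al.~\cite{LMSS}; for commutative
monoids, see also~\cite{Kuz}. Take a deterministic machine with counters
$a_1,\dots,a_k$, and write its configurations as multisets $pm$, with $p$ a state
and $m$ a multiset of counters. An increment of $a_i$ from $p$ to $q$ gives the
hypothesis $p\leq qa_i$. An instruction at $p$ that decrements $a_i$ and goes to
$q$, or goes to $q'$ if $a_i$ is zero, gives $pa_i\leq q$ and $p\leq q'+z_i$,
where $z_1,\dots,z_k$ are fresh variables.

Let $f$ denote the halting configurations, together with the multisets $z_im$
where $m$ consists of counters other than $a_i$. No move is possible from $z_im$,
so Prover loses if she takes a zero branch wrongly. She thus wins from a
configuration exactly when the machine halts from it. With $e=p_0a_1^+$, where
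$p_0$ is the initial state, the sentence is valid if and only if the machine
halts on all positive inputs. This property is $\Pi^0_2$-complete.

\emph{Otherwise, let $\otimes$ be a non-associative binary symbol.} We let
Refuter synchronise two branches of a term, an idea used by
L\"oding~\cite{Loding} for ground tree rewriting. Let $(u_i,v_i)_{i\in\Gamma_1}$
be an instance of Post's correspondence problem over an alphabet $\Gamma_2$
disjoint from $\Gamma_1$. Regard all letters and an end marker $\#$ as variables.
For a variable $r$, put $r[a_1\cdots a_n]=(\cdots(r\otimes a_1)\cdots)\otimes a_n$.
Let $e$ denote the terms
\[
  p[w\#]\otimes p[w'\#]\qquad\text{with }
  w\in\{iu_i\mid i\in\Gamma_1\}^+\text{ and }w'\in\{iv_i\mid i\in\Gamma_1\}^+ .
\]
The instance has no solution if and only if, for all such $w$ and $w'$, there is
$k\in\{1,2\}$ such that their projections on $\Gamma_k$ differ. For
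$k\in\{1,2\}$ and $j\in\mathbb Z/5$, take the hypotheses
\[
  p\leq p_{k,0},\qquad
  p_{k,j}\otimes a\leq p_{k,j}\ \ (a\in\Gamma_{3-k}),\qquad
  p_{k,j}\otimes a\leq p_{k,j+1}+\bar p_{k,j+1}\ \ (a\in\Gamma_k).
\]
Call moves of the last kind \emph{counted}. No move is possible on a side whose
variable is barred. Let $f$ denote the regular set of terms
$r[w\#]\otimes r'[w'\#]$, with $w,w'\in(\Gamma_1\cup\Gamma_2)^*$,
$r\in\{p_{k,j},\bar p_{k,j}\}$ and $r'\in\{p_{k,j'},\bar p_{k,j'}\}$ for a common
$k$, such that
\begin{itemize}
\item either $r$ or $r'$ is barred, and $j-j'\in\{-1,0,1\}$;
\item or neither is barred, $j=j'$, and $w\#$ and $w'\#$ begin with distinct
  letters of $\Gamma_k\cup\{\#\}$.
\end{itemize}
This set is symmetric in the two sides, so commutativity of $\otimes$ plays no
role.

If the projections on $\Gamma_k$ differ, Prover chooses $k$ on both sides. She
makes counted moves alternately on the two sides, skipping the letters of
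$\Gamma_{3-k}$, until she exposes the first difference. She then wins by the
second clause, or earlier by the first clause if Refuter picks a barred variable.

Suppose now that both projections agree. If the two sides use different values of
$k$, the play never visits $\sem f_E$. Otherwise, let $d$ be the difference
between the numbers of counted moves on the two sides. Refuter picks unbarred
variables until a move makes $|d|=3$, and barred variables from that move on.
Before that move we have $|d|\leq2$, so $j=j'$ forces $d=0$, and the second
clause fails. After it, the leading side is blocked and the other one can make at
most one counted move. So $|d|\in\{2,3\}$, and the first clause fails.

The sentence is therefore valid if and only if the instance has no solution, a
property which is not recursively enumerable.
\end{proof}

\end{document}
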